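# Large deviations for the zig-zag process in any dimension, with light or heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a full large deviation principle (LDP) for the empirical measure of the zig-zag process on $\mathbb R^d$. It holds in every dimension, for every $C^1$ potential that tends to infinity and defines a probability measure, and for all continuous refreshment rates, including zero. No Lyapunov condition is assumed. The LDP is on the space of sub-probability measures, and its rate function is the Donsker–Varadhan functional plus a constant $\kappa$ times the mass lost at infinity. The classical LDP on probability measures holds with a good rate function if and only if $\kappa=\infty$. For bounded refreshment, we show that $\kappa=\infty$ for every convex potential of at least quadratic growth, and that the exponent 2 cannot be lowered. We also compute $\kappa$ for heavy tails and for a class of exponential tails.

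## 1. Introduction

### 1.1 Setting

Let $E=\mathbb R^d\times\{-1,1\}^d$, with points $z=(x,v)$, and let $dz$ be Lebesgue measure times counting measure. Let $F_i$ change the sign of $v_i$. Put $\Theta(x,v)=(x,-v)$ and $K_R=\{(x,v):|x|_\infty\le R\}$. Throughout we assume:

**(A)** $U\in C^1(\mathbb R^d)$, $U(x)\to\infty$ as $|x|\to\infty$, and $\int e^{-U}dx<\infty$. The switching rates are
$$\lambda_i(x,v)=(v_i\partial_iU(x))_++\gamma_i(x,v),$$
where $\gamma_i\ge0$ is continuous and does not depend on $v_i$.

We add a constant to $U$ so that $\pi(dz)=e^{-U(x)}dz$ is a probability measure. We write $\lambda=\sum_i\lambda_i$ and $\bar\gamma(x)=\max_{i,v}\gamma_i(x,v)$.

The zig-zag process $Z_t=(X_t,v_t)$ moves by $\dot X_t=v_t$ and jumps from $z$ to $F_iz$ at rate $\lambda_i(z)$. We call this jump a *flip* of coordinate $i$. The empirical measure is $\eta_t=t^{-1}\int_0^t\delta_{Z_s}ds$.

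Let $\mathcal M$ be the compact space of sub-probability measures on $E$ with the vague topology. On the subset $\mathcal P$ of probability measures, the induced topology is the weak topology. Define
$$Hg=v\cdot\nabla_xg+\sum_i\lambda_i\,(e^{g\circ F_i-g}-1),\qquad I(\mu)=\sup_{g\in C_c^1(E)}\mu(-Hg),\quad \mu\in\mathcal M .$$
On $\mathcal P$, $I$ is the Donsker–Varadhan functional $-\inf_u\int (Lu/u)\,d\mu$, where $L$ is the generator (see Section 2). A rate function is *good* if its level sets are compact.

### 1.2 Previous results

Bierkens, Nyquist and Schlottke [3, Theorem 3.4] proved the LDP on $\mathcal P$, with good rate function $I$, for $d=1$. They assume that $U\in C^3$, that $\gamma$ is bounded, and that
$$U'(x)\to\pm\infty,\qquad U'/U\to0,\qquad U''/U'\to0\qquad(x\to\pm\infty).$$
They also need an auxiliary potential with further growth properties. The case $d>1$ is left open in [3] and [12]. The paper [3] also treats the circle, which we do not consider.

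The general theory [6, 9, 14] derives good LDPs from irreducibility and regularity, together with a strong recurrence condition such as

**(L)** there is $g\in C^1(E)$, bounded below, with $Hg\to-\infty$ at infinity.

See also [8] for bounds based on $L^2$ semigroups. Bierkens, Roberts and Zitt [4] proved irreducibility of the zig-zag process in any dimension when $U\in C^3$ tends to infinity and has a nondegenerate local minimum. They constructed a Lyapunov function when $\gamma$ is bounded, $1+\|\nabla^2U\|=o(|\nabla U|)$ and $|\nabla U|=o(U)$.

The very recent preprint [15] also concerns empirical-measure large deviations for piecewise deterministic processes. I have not had access to its text and cannot compare statements. I therefore take as the benchmark the LDP *in all dimensions* under a Lyapunov condition and the regularity assumptions of [4], and claim no novelty for that case.

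Rate functions with a term for escaping mass are known for other models, such as renewal processes [10] and random walks on $\mathbb Z$ [16].

### 1.3 New results

Define the *cost of staying at infinity*
$$\kappa=\inf\Big\{\liminf_n I(\nu_n):\ \nu_n\in\mathcal P,\ \nu_n\to0\text{ vaguely}\Big\}\in[0,\infty].$$
With the convention $\infty\cdot0=0$, put
$$J(\mu)=I(\mu)+\kappa\,(1-\mu(E)),\qquad\mu\in\mathcal M.$$

**Theorem 1.** Under (A), $J$ is a convex good rate function on $\mathcal M$, and the following hold.

(i) For every open $G\subset\mathcal M$ and compact $K\subset E$,
$$\liminf_{t\to\infty}\frac1t\log\inf_{z\in K}\mathbb P_z(\eta_t\in G)\ge-\inf_GJ .$$

(ii) Under $\mathbb P_\pi$, and under $\mathbb P_z$ for almost every $z$, every closed $F\subset\mathcal M$ satisfies
$$\limsup_{t\to\infty}\frac1t\log\mathbb P(\eta_t\in F)\le-\inf_FJ .$$

(iii) The upper bound holds for every $z$, uniformly on compact sets, in each of these cases:

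- $d=1$;
- $\log(1+\lambda)=o(|x|)$;
- $\log(1+\lambda)=O(|x|)$ and $\kappa=\infty$;
- (L) holds, in which case $\kappa=\infty$.

(iv) If $\kappa=\infty$, then $I$ is good on $\mathcal P$, and (i)–(iii) hold on $\mathcal P$ with rate function $I$. If $\kappa<\infty$, there is no initial law for which $\eta_t$ satisfies an LDP on $\mathcal P$ with a good rate function.

In particular, the full LDP holds from every starting point whenever $\nabla U$ and $\gamma$ grow subexponentially. Outside the cases in (iii), I do not know whether the exceptional null set in (ii) can be nonempty.

In the next two theorems, unspecified limits are taken as $|x|\to\infty$.

**Theorem 2.** Under (A), each of the following implies $\kappa=\infty$.

(a) $|\nabla U|\to\infty$, $\ \liminf\dfrac{x\cdot\nabla U}{|x||\nabla U|}>0$, and $\bar\gamma=O(|\nabla U|)$.

(b) $U$ is convex, $\liminf U(x)/|x|^2>0$, and $\bar\gamma=o(U)$.

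(c) $U\in C^2$, $|\nabla U|\to\infty$, and $\|\nabla^2U\|+\bar\gamma=o(|\nabla U|^2)$.

For $d=1$, part (a) shows that the only hypotheses on $U$ needed in [3, Theorem 3.4] are $U\in C^1$ and $U'\to\pm\infty$. Part (c) contains the growth conditions of [4]. Part (b) covers every strongly convex $C^1$ potential, with no upper bound on the Hessian.

**Theorem 3.** Assume (A).

(a) $\kappa\le\frac12\liminf_{r\to\infty}\big(-\frac1r\log\pi(K_r^c)\big)$. In particular, $\kappa=0$ if $\pi$ has no exponential moment.

(b) If $d=1$, $\gamma=0$, and $xU'(x)\ge0$ for large $|x|$, then $\kappa=\frac12\liminf U(x)/|x|$.

(c) If $U\in C^2$, $\nabla^2U\to0$, and the $\gamma_i$ are positive constants, then
$$\kappa=\liminf\ \frac12\sum_i\Big(\sqrt{|\partial_iU|+\gamma_i}-\sqrt{\gamma_i}\Big)^2 .$$

(d) If $\gamma_i\ge c(1+|\nabla U|^2)$ for all $i$ and some $c>0$, then $\kappa<\infty$.

(e) For every $\alpha\in(1,2)$ there is a smooth convex $U$ on $\mathbb R^2$, with polynomially bounded gradient and $\liminf U(x)/|x|^\alpha>0$, such that $\kappa=0$ for all bounded $\gamma$.

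By (d), the condition on $\bar\gamma$ in Theorem 2(c) is of optimal order. By (e), the exponent 2 in Theorem 2(b) is optimal.

Along the way we prove irreducibility under (A) alone (Proposition 3.3). This removes the $C^3$ and local-minimum hypotheses of [4].

The proof starts from the classical subadditive method [5, Chapter 6] and uses excursion decompositions in the spirit of [11]. A pointwise density bound (Lemma 4.1) takes the place of the missing smoothing property. Time reversal then gives a symmetrized drift criterion (Proposition 8.1) that needs no second derivatives of $U$.

## 2. Preliminaries

Write $P_t^Wf(z)=\mathbb E_z[e^{\int_0^tW(Z_s)ds}f(Z_t)]$ and $P_t=P_t^0$. Norms of functions and kernels are supremum norms. The constant $C$ may change from line to line.

Starting from $z$, a path on $[0,t]$ that flips $i_1,\dots,i_n$ at times $t_1<\dots<t_n$ has density
$$\prod_{k=1}^n\lambda_{i_k}(Z_{t_k-})\,\exp\Big(-\int_0^t\lambda(Z_s)ds\Big)\tag{1}$$
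with respect to $dt_1\cdots dt_n$. Since $|X_t-X_0|_\infty\le t$, only bounded rates are met in bounded time. For $u,W\in C_b(E)$, it follows from (1) that $P_t^Wu$ is continuous and that
$$P_h^Wu(x,v)=u(x+hv,v)+h\Big[Wu+\sum_i\lambda_i(u\circ F_i-u)\Big](x,v)+o(h).\tag{2}$$

For $g\in C^1(E)$, the usual exponential local martingale $\exp(g(Z_t)-g(Z_0)-\int_0^tHg(Z_s)ds)$ is bounded on bounded time intervals under $\mathbb P_z$. Hence
$$P_t^{-Hg}1(z)\le e^{g(z)-\inf g}.\tag{3}$$

Put $\lambda^*=\sum_i\lambda_i\circ F_i$. By (A),
$$\lambda-\lambda^*=v\cdot\nabla U.\tag{4}$$

The next lemma is the well-known skew-reversibility of the process; see for example [1].

**Lemma 2.1.** Under $\mathbb P_\pi$, the process $(\Theta Z_{(t-s)-})_{0\le s\le t}$ is a zig-zag process with initial law $\pi$ and rates
$$\check\lambda_i(x,v)=\lambda_i(x,-F_iv)=(v_i\partial_iU)_++\gamma_i(x,-v).$$
These rates satisfy (A). In particular, $\pi$ is invariant.

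*Proof.* Each flip has the same rate in the forward and the reversed path. The total rate along the reversed path is $\lambda^*$ evaluated along the forward path. By (4), $e^{-U(X_0)}$ times (1) equals $e^{-U(X_t)}$ times the density of the reversed path. Finally, the map $(X_0,t_1,\dots,t_n)\mapsto(X_t,t-t_n,\dots,t-t_1)$ preserves Lebesgue measure. ∎

We interpret $v\cdot\nabla g$ as the derivative of $g$ along the flow, so $Hg$ is defined whenever this derivative exists.

**Lemma 2.2.** Let $g\in C_b(E)$ have a continuous derivative along the flow. If $-Hg\ge W$ with $W\in C_b(E)$, then $I(\mu)\ge\mu(W)$ for all $\mu\in\mathcal M$.

*Proof.* Let $\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ near $0$. Since $e^{\chi a}-1\le\chi(e^a-1)$, we have $-H(\chi_Rg)\ge\chi_RW-C/R$. Mollification in $x$ approximates $\chi_Rg$ and its derivative along the flow uniformly, with supports in a fixed compact set. Thus $I(\mu)\ge\mu(\chi_RW)-C/R$. Let $R\to\infty$. ∎

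Suppose $u$ is in the domain of $L$ on $C_b(E)$ and $\inf u>0$. By (2), Lemma 2.2 applies to $g=\log u$, with $Hg=Lu/u$. Conversely, $e^g$ is such a function for every $g\in C_c^1$. So $I$ agrees on $\mathcal P$ with the rate function of [3].

We also use the standard Chebyshev upper bound. For a family of initial laws $\nu$ and for $V\in C_c(E)$, put
$$\bar\Lambda(V)=\limsup_{t\to\infty}\frac1t\log\sup_\nu\nu(P_t^V1),\qquad\bar\Lambda^*(\mu)=\sup_{V\in C_c(E)}\big(\mu(V)-\bar\Lambda(V)\big).$$
Every closed $F\subset\mathcal M$ is compact, so
$$\limsup_{t\to\infty}\frac1t\log\sup_\nu\mathbb P_\nu(\eta_t\in F)\le-\inf_F\bar\Lambda^*.\tag{5}$$
This is [5, Theorem 4.5.3]. Its proof, by Chebyshev's inequality and a finite cover, is unaffected by the supremum over $\nu$. By (3), we always have $\bar\Lambda^*\ge I$.

## 3. Irreducibility

Consider paths with finitely many flips, at distinct times in the interior of the time interval. Call such a path *admissible* if $v_i\partial_iU(x)>0$ just before each flip of coordinate $i$. Write $z\leadsto z'$ if some admissible path from $z$ to $z'$ flips every coordinate at least once.

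This relation is transitive. Time reversal preserves admissibility, so $z\leadsto z'$ implies $\Theta z'\leadsto\Theta z$. The next two lemmas are $C^1$ versions of results in [4].

**Lemma 3.1.** Suppose $z\leadsto z'$ by a path of duration $t_0$. There are neighbourhoods $N\ni z$, $N'\ni z'$ and constants $c,\varepsilon>0$ such that $y\leadsto y'$ for all $(y,y')\in N\times N'$, and
$$P_t(y,dy')\ge c\,1_{N'}(y')\,dy'\qquad(y\in N,\ |t-t_0|<\varepsilon).$$

*Proof.* Choose one flip of each coordinate. Shifting the chosen flip of coordinate $i$ by a small $\delta$ moves the final position by $\pm2\delta e_i$. The chosen flip times are therefore mapped to the final position by an affine map with Jacobian $2^d$.

Let the chosen times range over a small cube. If the starting point, the duration and the other flip times are close enough to their original values, the image contains a fixed neighbourhood of the original endpoint. By continuity, all these paths are admissible and (1) is bounded below on them. Now integrate over the flip times. ∎

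**Lemma 3.2.** For every $z$ there are $z',z''$ with $z''\leadsto z\leadsto z'$.

*Proof.* Build an admissible path on $[0,1]$ from any given point as follows. At time $k/m$, for $1\le k<m$, examine the coordinate $i\equiv k \pmod d$ and flip it if $v_i\partial_iU>0$.

Just after this examination, $v_i\partial_iU\le0$. So during $[d/m,1)$ every coordinate satisfies $v_i\partial_iU\le\omega(d/m)$, where $\omega$ is a local modulus of continuity of $\nabla U$. Hence $U(X_1)-U(X_0)\le C/m+d\,\omega(d/m)$, which tends to $0$ as $m\to\infty$.

Concatenate such paths so that $U(X_{n+1})\le U(X_n)+2^{-n}$. Since $U\to\infty$, the resulting infinite path is bounded, so every coordinate flips. This gives $z'$. Applying the result to $\Theta z$ and reversing time gives $z''$. ∎

**Proposition 3.3.** We have $z\leadsto z'$ for all $z,z'\in E$. For every compact $K$ and every sufficiently large $T$, there is $c>0$ with
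$$P_T(z,\cdot)\ge c\,\pi(\cdot\cap K)\qquad(z\in K).\tag{6}$$

*Proof.* The set $O=\{y:z\leadsto y\}$ is open and nonempty. Consider the process with $\gamma=0$. Its paths are almost surely admissible, so $Z_0\in O$ implies $Z_t\in O$ almost surely. Since $\pi$ is an invariant probability measure, it follows that
$$1_O(Z_0)=1_O(Z_t)\qquad\mathbb P_\pi\text{-a.s., for each }t.\tag{7}$$

Given $y\in E$, choose $y'$ with $y\leadsto y'$, and take $N,N'$ from Lemma 3.1. By (7), $1_O(a)=1_O(b)$ for almost every $(a,b)\in N\times N'$. So $1_O$ is almost everywhere constant near $y$. By connectedness, it is almost everywhere constant on each sheet $\mathbb R^d\times\{v\}$.

Since $U\to\infty$, for each $v$ and $i$ there is an $x$ with $v_i\partial_iU(x)>0$. Hence $\mathbb P_\pi(v_0=v,\ v_t=F_iv)>0$, and by (7) the constants on all sheets agree. Thus $O$ has full measure.

For any $z'$, the set $\{y:y\leadsto z'\}$ is open and nonempty, so it meets $O$. This proves $z\leadsto z'$.

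Now return to general $\gamma$ and fix $o\in E$. Lemma 3.1 for $o\leadsto o$ gives a neighbourhood $N_0$ of $o$ such that $P_t(y,dy')\ge c(t)1_{N_0}dy'$ for $y\in N_0$, with $c(t)>0$, for all $t$ in an open interval. By iteration this holds for all large $t$.

Using $z\leadsto o\leadsto z'$, every pair $(z,z')$ therefore has a neighbourhood $N\times N'$ such that $P_t(y,dy')\ge c'(t)1_{N'}dy'$ for $y\in N$ and all large $t$. Covering $K\times K$ by finitely many of these gives (6). ∎

Taking $T$ to be an integer in (6) shows that the stationary chain $(Z_n)_{n\in\mathbb Z}$ is ergodic.

## 4. A density bound

**Lemma 4.1.** Let $z=(x,v)$ and $t>0$. Let $M\ge1$ bound all the $\lambda_i$ over $\{|y-x|_\infty\le t\}$. Fix $S\subset\{1,\dots,d\}$, and restrict $\mathbb P_z$ to the event that the set of coordinates flipped by time $t$ is exactly $S$. Then the positions and velocities at time $t$ of the coordinates in $S$ have a density bounded by
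$$M^{|S|}e^{U(x)-U(y)}.$$
Here $y$ is the full position, with $y_j=x_j+tv_j$ for $j\notin S$.

*Proof.* Translate and reflect the coordinates so that $x=0$ and $v=(1,\dots,1)$. For this proof, subtract a constant so that $U(0)=0$. Coordinate $i$ has then flipped before time $s$ exactly when its position at time $s$ is less than $s$.

If $S=\emptyset$, the claim follows from (1) and $\lambda\ge v\cdot\nabla U$. For nonempty $S$, we restrict further to paths with at most $n$ flips and use induction on $n$, simultaneously for all $S$ and all times $s\le t$. The case $n=0$ is trivial.

Fix a possible state $(y,w)$ at time $s$, so that $y_i<s$ for $i\in S$. Put $y(r)=y-(s-r)w$. For $i\in S$ with $w_i=-1$, put $r_i=(y_i+s)/2$. Let $r_*$ be the maximum of $0$ and these $r_i$. For $r\in(0,s]$, we have $y_i(r)<r$ for all $i\in S$ exactly when $r>r_*$.

Define $G(r)=\exp(-\int_r^s\lambda^*(y(u),w)\,du)$. By (4),
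$$e^{-U(y(r))}\exp\Big(-\int_r^s\lambda(y(u),w)\,du\Big)=e^{-U(y)}G(r).$$
Decompose according to the last flip, of coordinate $i$ at time $r$. The state just before it is $(y(r),F_iw)$. There are two cases.

*Coordinate $i$ had flipped earlier.* Then $r>r_*$. By the induction hypothesis, these paths contribute to the density at most
$$M^{|S|}e^{-U(y)}\int_{r_*}^s\lambda^*(y(r),w)G(r)\,dr=M^{|S|}e^{-U(y)}\big(1-G(r_*)\big).$$

*This is the first flip of coordinate $i$.* Then $w_i=-1$ and $r=r_i$. Also $r>r_k$ for every other $k\in S$ with $w_k=-1$. So $i$ is determined by $(y,w)$, and $r=r_*$. The change of variables from $r$ and the positions at time $r$ of the coordinates in $S\setminus\{i\}$ to $(y_k)_{k\in S}$ has Jacobian 2. By the induction hypothesis for $S\setminus\{i\}$, these paths contribute at most
$$\tfrac12M\cdot M^{|S|-1}e^{-U(y)}G(r_*).$$

The two contributions add up to at most $M^{|S|}e^{-U(y)}$. Let $n\to\infty$. ∎

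Given $R,\ell>0$ and bounded $W$, split
$$P_\ell^W=\mathsf A+\mathsf B.\tag{8}$$
Here $\mathsf A$ is the contribution of paths that spend at most time $2R$ in $K_R$ during $[0,\ell]$, and $\mathsf B$ is the rest.

A coordinate that never flips spends at most time $2R$ in $[-R,R]$. So a path counted in $\mathsf B$ flips every coordinate, and it starts in $K_{R+\ell}$. Lemma 4.1 gives
$$\|\mathsf Bf\|\le C\,\pi(f)\qquad(f\ge0),\tag{9}$$
with $C$ depending on $R$, $\ell$ and $\|W\|$.

## 5. An LDP for the stationary process

Metrize $\mathcal M$ by the norm $\|\mu\|_*=\sum_{k\ge1}2^{-k}|\mu(f_k)|$, where $(f_k)$ is dense in the unit ball of $C_0(E)$. Define
$$a(t,R,\mu,\delta)=\mathbb P_\pi\big(Z_0\in K_R,\ Z_t\in K_R,\ \|\eta_t-\mu\|_*<\delta\big),$$
$$\mathcal J(\mu)=-\lim_{\delta\downarrow0}\ \sup_R\ \limsup_{t\to\infty}\frac1t\log a(t,R,\mu,\delta).$$
By construction, $\mathcal J$ is nonnegative and lower semicontinuous.

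**Lemma 5.1.** Let $\mu=\tau\mu_1+(1-\tau)\mu_2$, where $\tau\in[0,1]$ and $\mathcal J(\mu_1),\mathcal J(\mu_2)<\infty$. For $\delta,\varepsilon>0$ and compact $K$, there is a compact $K'$ such that
$$\liminf_{t\to\infty}\frac1t\log\inf_{z\in K}\mathbb P_z\big(\|\eta_t-\mu\|_*<\delta,\ Z_s\in K'\ \forall s\le t\big)\ge-\tau\mathcal J(\mu_1)-(1-\tau)\mathcal J(\mu_2)-\varepsilon .$$

*Proof.* Choose $R$ with $K\subset K_R$ such that, for $j=1,2$, there are arbitrarily large $s_j$ with
$$a(s_j,R,\mu_j,\delta/4)\ge e^{-s_j(\mathcal J(\mu_j)+\varepsilon/2)}.$$
Take $T,c$ from (6) for $K_R$. Choose such $s_j$ with $2T/s_j<\delta/4$ and $e^{-s_j\varepsilon/2}\le c$, and put $\ell_j=T+s_j$. For all $z\in K_R$,
$$\mathbb P_z\big(Z_{\ell_j}\in K_R,\ \|\eta_{\ell_j}-\mu_j\|_*<\delta/2\big)\ge e^{-\ell_j(\mathcal J(\mu_j)+\varepsilon)}.$$

Use the Markov property to concatenate $\lfloor\tau t/\ell_1\rfloor$ blocks of the first kind and $\lfloor(1-\tau)t/\ell_2\rfloor$ of the second. At most $\ell_1+\ell_2$ units of time remain. On the resulting event, $\|\eta_t-\mu\|_*\le\delta/2+O(1/t)$, and the path stays in $K'=K_{R+\ell_1+\ell_2}$. ∎

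Integrating over $z\in K$ against $\pi$ shows that $\mathcal J$ is convex. Taking $\mu_1=\mu_2$ gives the lower bound of Theorem 1(i) with $\mathcal J$ in place of $J$. This lower bound then holds for every initial law.

For $V\in C_c(E)$, put $\Lambda(V)=\sup_{\mu\in\mathcal M}(\mu(V)-\mathcal J(\mu))$. Covering the compact space $\mathcal M$ by finitely many small balls gives, for every $R$,
$$\limsup_{t\to\infty}\frac1t\log\mathbb E_\pi\big[e^{t\eta_t(V)};\ Z_0,Z_t\in K_R\big]\le\Lambda(V).\tag{10}$$
With $V=0$ and $\pi(K_R)>1/2$, this shows that $\Lambda(0)=0$. So $\Lambda$ is finite and 1-Lipschitz. By the Fenchel–Moreau theorem, $\Lambda^*=\mathcal J$.

Recurrence lets us remove the endpoint restrictions in (10).

**Lemma 5.2.** For $V\in C_c(E)$, $\ \limsup_{t\to\infty}\frac1t\log\pi(P_t^V1)\le\Lambda(V)$.

*Proof.* It suffices to consider integer $t=n$. Choose $R>1$ with $\operatorname{supp}V\subset K_{R-1}$. If $Z_k\notin K_R$, then $V(Z_s)=0$ for $|s-k|\le1$. For $\theta>\Lambda(V)$, the expectation in (10) is at most $Ce^{\theta t}$ for all $t\ge0$.

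Suppose first that $\Lambda(V)\ge0$. If there is no integer time in $[0,n]$ at which $Z\in K_R$, then $\int_0^nV(Z_s)ds=0$. Otherwise, this integral equals the integral between the first and last such times. Summing over these two times gives
$$\pi(P_n^V1)\le1+C(n+1)^2e^{\theta n}.$$

Now suppose that $\Lambda(V)<\theta<0$, and use the two-sided stationary process. Let $-j$ be the last integer time $\le0$ at which $Z\in K_R$, and let $n+k$ be the first such time $\ge n$. Both exist almost surely, by ergodicity. The integral of $V(Z_s)$ over $[0,n]$ equals the integral over $[-j,n+k]$. Hence
$$\pi(P_n^V1)\le\sum_{j,k\ge0}Ce^{\theta(n+j+k)}=C'e^{\theta n}.$$
In both cases, let $\theta\downarrow\Lambda(V)$. ∎

By (5), $\eta_t$ satisfies the full LDP on $\mathcal M$ under $\mathbb P_\pi$, with rate function $\mathcal J$.

## 6. Identification of the rate function

We prove that $\mathcal J=J$ in four steps.

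**Step 1: $\mathcal J\ge I$ on $\mathcal M$.** Let $g\in C_c^1$ and $V=-Hg\in C_c$. By (3), $\pi(P_t^V1)\le e^{2\|g\|}$. Chebyshev's inequality in the definition of $\mathcal J$ gives $\mathcal J(\mu)\ge\mu(V)$.

**Step 2: $\mathcal J=I$ on $\mathcal P$.** Let $V\in C_c$, $\theta>\Lambda(V)$ and $N=|\theta|+2$. Take $R$ with $\operatorname{supp}V\subset K_{R-1}$. Let $\psi$ be continuous, with $0\le\psi\le N$, equal to $0$ on $K_{R-1}$ and to $N$ outside $K_R$. Put $W=V-\psi$.

In the splitting (8), for large $\ell$,
$$\|\mathsf A\|\le e^{2R(\|V\|+N)-N\ell}\le e^{(\theta-1)\ell}.$$
Choose $\theta'$ with $\max(\Lambda(V),\theta-1)<\theta'<\theta$. By (9) and Lemma 5.2,
$$\|\mathsf BP_s^W1\|\le C\pi(P_s^V1)\le Ce^{\theta's}.$$
Expanding according to the first occurrence of $\mathsf B$,
$$P_{n\ell}^W1=\mathsf A^n1+\sum_{j=0}^{n-1}\mathsf A^j\,\mathsf B\,P^W_{(n-j-1)\ell}1.$$
It follows that $\|P_t^W1\|\le C(1+t)e^{\theta't}$.

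Therefore $u=\int_0^\infty e^{-\theta t}P_t^W1\,dt$ is bounded and continuous. It is bounded away from zero because $W$ is bounded. The semigroup property gives $e^{-\theta h}P_h^Wu=u-h+o(h)$. Comparing with (2), $u$ has a continuous right derivative along the flow. Hence it is continuously differentiable along the flow, and
$$v\cdot\nabla u+\sum_i\lambda_i(u\circ F_i-u)=(\theta-W)u-1 .$$

Thus $-H\log u\ge W-\theta$. For $\mu\in\mathcal P$, Lemma 2.2 gives $I(\mu)\ge\mu(V)-\mu(\psi)-\theta$. Let $R\to\infty$, then let $\theta\downarrow\Lambda(V)$, and take the supremum over $V$. This gives $I(\mu)\ge\Lambda^*(\mu)=\mathcal J(\mu)$.

**Step 3: $\mathcal J(0)=\kappa$.** Lower semicontinuity and Step 2 give $\mathcal J(0)\le\kappa$.

Suppose that $\mathcal J(0)<\infty$. Apply Lemma 5.1 with $\mu_1=\mu_2=0$. Then apply the upper bound under $\mathbb P_\pi$ to the closed set $\{\nu:\nu(K')=1,\ \|\nu\|_*\le\delta\}$. This set must contain some $\nu$ with $I(\nu)\le\mathcal J(0)+2\varepsilon$. Since $\delta$ and $\varepsilon$ are arbitrary, $\mathcal J(0)=\kappa$. We have also shown:
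$$\text{there are compactly supported }\nu_n\in\mathcal P\text{ with }\nu_n\to0\text{ and }I(\nu_n)\to\kappa.\tag{11}$$
Statement (11) is trivial when $\kappa=\infty$.

The closed sets $\mathcal N_R=\{\nu\in\mathcal M:\nu(\operatorname{int}K_R)\le1/R\}$ decrease to $\{0\}$. By compactness and lower semicontinuity,
$$\inf_{\mathcal N_R}\mathcal J\uparrow\kappa\qquad(R\to\infty).\tag{12}$$

**Step 4: $\mathcal J=J$.** Since $\mathcal J$ is convex and $I$ is positively homogeneous, Steps 2 and 3 give $\mathcal J\le J$. For the converse, Step 1 lets us assume that $\mu(E)<1$ and $\kappa>0$.

Fix $0<\varepsilon<k<\kappa$ and $0<\beta<1-\mu(E)$. Fix $g\in C_c^1$ and put $V=-Hg$. Choose $R$ with $\operatorname{supp}V\subset K_R$ and $\inf_{\mathcal N_R}\mathcal J>k$. Choose $\ell\ge2R^2$ with $2R\|V\|\le\varepsilon\ell$, and split $P_\ell^V=\mathsf A+\mathsf B$ as in (8).

Label each time block of length $\ell$ by $\mathsf A$ or $\mathsf B$, according to the time it spends in $K_R$. The empirical measure of consecutive $\mathsf A$-blocks lies in $\mathcal N_R$. So the upper bound under $\mathbb P_\pi$, together with (9), gives
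$$\pi(\mathsf A^m1)+\|\mathsf B\mathsf A^m\|\le Ce^{-(k-\varepsilon)m\ell}\qquad(m\ge1).\tag{13}$$

Fix an integer $m_0$ and consider $n\ge m_0$ blocks. Call a maximal run of $\mathsf A$-blocks *long* if it has at least $m_0$ blocks. Every $\mathsf B$-block visits $K_R$, and every run that is not long is adjacent to a $\mathsf B$-block. Outside the long runs, the path therefore stays in $K'=K_{R+m_0\ell}$. On the event $\{\eta_{n\ell}(K')<1-\beta\}$, the long runs contain at least $\beta n$ blocks.

Expand $\pi(P_{n\ell}^V1)=\pi((\mathsf A+\mathsf B)^n1)$ into words, and fix the positions of the long runs. There are at most $n/m_0$ long runs. Each is either initial or preceded by a $\mathsf B$. Keep the long runs and these preceding letters, and sum freely over all other letters.

Each free stretch gives a factor $P_{j\ell}^V$, whose norm is at most $e^{2\|g\|}$ by (3). By (13), a configuration of long runs with total length at least $\beta n$ contributes at most
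$$C^{1+n/m_0}e^{-(k-\varepsilon)\beta n\ell},$$
where $C$ does not depend on $m_0$.

A window of $m_0$ blocks contains at most one beginning and at most one end of a long run. So there are at most $(m_0+1)^{2\lceil n/m_0\rceil}$ configurations. For $m_0$ large enough, we obtain
$$\limsup_{n\to\infty}\frac1{n\ell}\log\mathbb E_\pi\big[e^{n\ell\,\eta_{n\ell}(V)};\ \eta_{n\ell}(K')<1-\beta\big]\le\varepsilon-(k-\varepsilon)\beta .$$

The set $\{\nu:\nu(K')<1-\beta,\ \nu(V)>\mu(V)-\varepsilon\}$ is open and contains $\mu$. The large deviation lower bound therefore gives
$$\mathcal J(\mu)\ge\mu(-Hg)-2\varepsilon+(k-\varepsilon)\beta .$$
Let $\varepsilon\downarrow0$, $k\uparrow\kappa$ and $\beta\uparrow1-\mu(E)$, and take the supremum over $g$. This gives $\mathcal J(\mu)\ge J(\mu)$. ∎

## 7. Proof of Theorem 1

Sections 5 and 6 prove the stated properties of $J$, part (i), and part (ii) under $\mathbb P_\pi$.

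**Almost every starting point.** Lemma 5.2, Markov's inequality and the Borel–Cantelli lemma show that, for almost every $z$,
$$\limsup_{t\to\infty}\frac1t\log P_t^V1(z)\le\Lambda(V)$$
for all $V$ in a countable uniformly dense subset of $C_c(E)$. Both sides are 1-Lipschitz in $V$, so the inequality extends to all $V\in C_c(E)$. Now (5) completes (ii).

**Part (iii).** Let $\bar\Lambda$ correspond to starting points in a compact set $K$. Fix $V\in C_c$, and choose $R$ with $K\cup\operatorname{supp}V\subset K_R$. Let $z=(x,v)\in K$.

*Dimension one.* For $s\in[0,1]$, the process started at $(x-sv,v)$ has no flip before time $s$ with probability bounded below. So $P_t^V1(x-sv,v)\ge cP_t^V1(z)$. Integrating over $s$ gives $P_t^V1(z)\le C\pi(P_t^V1)$. Thus $\bar\Lambda\le\Lambda$, and (5) applies.

*The two growth conditions.* Put $M_n=1+\sup_{K_{R+n+1}}\lambda$ and $\phi_n=\pi(P_n^V1)$. We claim that
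$$P_n^V1(z)\le C(nM_n)^{2d}\phi_n\qquad(n\ge1).\tag{14}$$

Let $\Omega_m=\{(y,w):|y|_\infty\ge m-R-2\}$. A path with $Z_m\in\Omega_m$ can be in $K_R$ at a time $s\le m$ only if $s\le2R+2$. Such a path has $|\int_0^mV(Z_s)ds|\le C$. By stationarity,
$$\pi(1_{\Omega_m}P_{n-m}^V1)=\mathbb E_\pi\big[1_{\Omega_m}(Z_m)\,e^{\int_m^nV(Z_s)ds}\big]\le C\phi_n\qquad(1\le m\le n).\tag{15}$$

Let $\zeta$ be the first time by which every coordinate has flipped. Under $\mathbb P_z$, the event $\zeta>m-1$ implies $Z_m\in\Omega_m$. Lemma 4.1 with $S=\{1,\dots,d\}$ and (15) give
$$\mathbb E_z\big[e^{\int_0^nV(Z_s)ds};\ m-1<\zeta\le m\big]\le CM_n^d\phi_n .$$
Lemma 4.1 for the proper subsets $S$ gives
$$\mathbb E_z\big[e^{\int_0^nV(Z_s)ds};\ \zeta>n\big]\le C(nM_n)^d\max_{|y-x|_\infty=n}e^{-U(y)}.$$

For such $y$, the cube $\{|y'-y|_\infty\le1/M_n\}$, with any velocity, lies in $\Omega_n\cap K_{R+n+1}$. On this cube $|\partial_iU|\le M_n$, so $U\le U(y)+d$. Therefore $e^{-U(y)}\le CM_n^d\pi(\Omega_n)\le CM_n^d\phi_n$, by (15) with $m=n$. Summing these bounds proves (14).

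Consequently $\bar\Lambda\le\Lambda+c_0$, where $c_0=2d\limsup_n n^{-1}\log M_n$ does not depend on $V$. Hence $\bar\Lambda^*\ge\max(J-c_0,I)$. The right side equals $J$ if $c_0=0$. It also equals $J$ if $c_0<\infty$ and $\kappa=\infty$.

*Condition (L).* Take $g$ from (L), and $C\ge0$ with $-Hg\ge-C$. For $k>0$, the function $V_k=\min(-Hg-k,0)$ belongs to $C_c$, and (3) gives $\bar\Lambda(V_k)\le-k$. Thus
$$\bar\Lambda^*(\mu)\ge\mu(V_k)+k\ge-C+k(1-\mu(E)).$$
So $\bar\Lambda^*=\infty$ outside $\mathcal P$, and $\bar\Lambda^*\ge I=J$ on $\mathcal P$. This gives the upper bound. Comparing (5) with (i) on small neighbourhoods of $0$ gives $\kappa=\infty$.

**Part (iv).** If $\kappa=\infty$, then $J=I$ on $\mathcal P$ and $J=\infty$ elsewhere. The level sets of $I$ in $\mathcal P$ are those of $J$, so they are compact. The open and closed subsets of $\mathcal P$ are the traces of those of $\mathcal M$, so the bounds transfer.

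Suppose instead that $\kappa<\infty$, and that an LDP holds on $\mathcal P$ with a good rate function $I'$. The compact set $\{I'\le\kappa+1\}$ has positive distance from $0$ in $\mathcal M$. For small $\delta$, the probability of $\{\|\eta_t\|_*\le\delta\}$ then decays at exponential rate at least $\kappa+1$. This contradicts (i), because $J(0)=\kappa$. ∎

## 8. The constant $\kappa$

Write $\lambda_i^\pm=(\pm\partial_iU)_++\gamma_i$.

### 8.1 A symmetrized drift criterion

**Proposition 8.1.** For $b\in C^1(\mathbb R^d;\mathbb R^d)$, put
$$\Psi_b(x,v)=\sum_i\big[\lambda_i^+(1-e^{-b_i})+\lambda_i^-(1-e^{b_i})\big]-\sum_{i,j}v_iv_j\partial_jb_i .$$
Then $2\kappa\ge\liminf_{|x|\to\infty}\min_v\Psi_b(x,v)$.

*Proof.* Let $\check H$ and $\check I$ correspond to the rates $\check\lambda_i$. By Lemma 2.1, under $\mathbb P_\pi$ the empirical measure of the reversed process is $\Theta_*\eta_t$. Theorem 1 applies to both processes. Uniqueness of the rate function gives $I(\nu)=\check I(\Theta_*\nu)$ for $\nu\in\mathcal P$.

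For $g=\frac12v\cdot b(x)$, we have $g\circ F_i-g=-v_ib_i$. Also $\check\lambda_i\circ\Theta=\lambda_i\circ F_i$. Therefore
$$Hg+(\check Hg)\circ\Theta=\sum_{i,j}v_iv_j\partial_jb_i+\sum_i\big[\lambda_i(e^{-v_ib_i}-1)+(\lambda_i\circ F_i)(e^{v_ib_i}-1)\big]=-\Psi_b .$$
If $\nu$ has compact support, cut off $g$ outside a large box. This gives $2I(\nu)=I(\nu)+\check I(\Theta_*\nu)\ge\nu(\Psi_b)$. Apply this to the sequence in (11). ∎

Only the values of $b$ outside a compact set matter. Where $|b|\le1$, the inequality $e^u\le1+u+u^2$ gives
$$\Psi_b\ge b\cdot\nabla U-(|\nabla U|+2\bar\gamma)|b|^2-d\,\|\nabla b\|.\tag{16}$$

### 8.2 Proof of Theorem 2

(a) Take $b=\varepsilon x/|x|$ for large $|x|$. By (16), $\Psi_b\ge(c\varepsilon-C\varepsilon^2)|\nabla U|-o(1)$ for some $c>0$. For small $\varepsilon$, this tends to infinity. (The angle condition used here is familiar from the theory of Metropolis algorithms [7].)

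(b) By convexity, for every $r\ge0$,
$$x\cdot\nabla U(x)\ge U(x)+r|\nabla U(x)|-\max_{|y|\le r}U(y).$$
Hence $|\nabla U|+\bar\gamma=o(x\cdot\nabla U)$, and $c:=\liminf x\cdot\nabla U/|x|^2$ is positive. Take $b=Ax/|x|^2$ for large $|x|$, with $A>0$. By (16),
$$\Psi_b\ge(A-o(1))\frac{x\cdot\nabla U}{|x|^2}-o(1).$$
So $2\kappa\ge Ac$ for every $A$.

(c) Take $b=A\nabla U/(1+|\nabla U|^2)$. Then $b\to0$, $b\cdot\nabla U\to A$, and the other two terms in (16) tend to zero. So $2\kappa\ge A$ for every $A$. ∎

### 8.3 Upper bounds from test measures

For $a^\pm\ge0$, define
$$\Phi(q;a^+,a^-)=\tfrac12\sup_{\xi\in\mathbb R}\big[q\xi+a^+(1-e^{-\xi})+a^-(1-e^\xi)\big].$$
Let $\nu(dz)=\rho(x)\,dz$, where $\rho\ge0$ is Lipschitz with compact support. Integration by parts gives
$$\nu(-Hg)=\sum_i\int\big[g\,v_i\partial_i\rho+\rho\lambda_i(1-e^{g\circ F_i-g})\big]\,dz .$$
In the $i$-th term, pair $v$ with $F_iv$ and put $\xi=g|_{v_i=1}-g|_{v_i=-1}$. Bounding the sum of each pair pointwise in $x$ gives
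$$I(\nu)\le\sum_i\int\Phi(\partial_i\log\rho;\lambda_i^+,\lambda_i^-)\,d\nu.\tag{17}$$

We need two bounds on $\Phi$. First, for $a^\pm>0$,
$$\Phi(q;a^+,a^-)\le\tfrac12\big(\sqrt{a^+}-\sqrt{a^-}\big)^2+\frac q4\log\frac{a^+}{a^-}+\frac{q^2}{8\sqrt{a^+a^-}}.\tag{18}$$
To see this, write $\xi=\frac12\log(a^+/a^-)+\xi'$ and use $2\cosh\xi'\ge2+\xi'^2$.

Second, if $p=a^+-a^-$ and $pq>0$, then
$$\Phi(-q;a^+,a^-)\le\tfrac12\Big(|q|\log\frac qp-|q|+|p|\Big)\le\frac{(q-p)^2}{2|p|}.\tag{19}$$
For the first inequality, drop the nonpositive term $\min(a^+,a^-)(2-2\cosh\xi)$ and maximize. For the second, use $\log u\le u-1$.

### 8.4 Proof of Theorem 3

**(a)** If $Z_r\notin K_r$, finite speed gives $\eta_{2r}(K_R)\le R/r$. Hence $\mathbb P_\pi(\eta_{2r}\in\mathcal N_R)\ge\pi(K_r^c)$ for $r\ge R^2$. Apply the upper bound and (12). (A similar finite-speed argument rules out exponential ergodicity for heavy tails in [13].)

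**(b)** For large $r$, monotonicity gives $\pi(K_r^c)\ge\max_\pm e^{-U(\pm(r+1))}$. The upper bound on $\kappa$ follows from (a).

For the lower bound, let $0<k<\liminf U(x)/|x|$. For large positive $x$, put
$$h(x)=1+k\,e^{U(x)-kx}\int_x^\infty e^{ky-U(y)}dy,\qquad b=\log h .$$
Then $h'=(U'-k)h-U'$, so $\Psi_b=U'(1-1/h)-h'/h=k$. For large negative $x$, take $b(x)=-\tilde b(-x)$, where $\tilde b$ is built in the same way from $U(-\,\cdot)$. Again $\Psi_b=k$. Proposition 8.1 gives $2\kappa\ge k$.

**(c)** Take
$$b_i=\tfrac12\log(\lambda_i^+/\lambda_i^-)=\tfrac12\operatorname{sgn}(\partial_iU)\log(1+|\partial_iU|/\gamma_i).$$
This field is $C^1$ and $\nabla b\to0$. So $\Psi_b=\sum_i(\sqrt{\lambda_i^+}-\sqrt{\lambda_i^-})^2+o(1)$, which gives the lower bound.

Suppose the stated limit inferior is finite, and call it $\kappa_0$. Choose $x_n\to\infty$ attaining it, with $\nabla U(x_n)\to p$. Then $\nabla U(x_n+\cdot)\to p$ locally uniformly.

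Fix $\varphi\in C_c^\infty(\mathbb R^d)$ with $\int_E\varphi^2dz=1$. For $r\ge1$, let $\nu_n$ have density $\rho_n(x)=r^{-d}\varphi((x-x_n)/r)^2$. Then $\nu_n\to0$ and $\int|\nabla\log\rho_n|^2d\nu_n\le C/r^2$. By (17) and (18), $\kappa\le\kappa_0+C/r$. Let $r\to\infty$.

**(d)** In this case (18) gives $\Phi(q;\lambda_i^+,\lambda_i^-)\le C(1+q^2)$, uniformly on $E$. By (17), $I$ is bounded on the translates of $\varphi^2dz$. So $\kappa<\infty$.

**(e)** The example uses the fact that the zig-zag process moves slowly along narrow valleys, a phenomenon studied for anisotropic Gaussian targets in [2].

*The potential.* Put $\beta=\alpha/(\alpha-1)>2$ and fix $m\in(2,\beta)$. Set
$$r_j=2^j,\qquad k_j=r_j^m,\qquad\delta_j=k_j^{-3},\qquad s=x_1+x_2,\qquad y=x_1-x_2.$$
Let $\sigma$ be smooth, convex and nondecreasing, with $\sigma(u)=u_+$ for $|u|\ge1$. Then $\sigma(u)\ge u_+$ everywhere. Put $h_j(y)=\delta_j[\sigma(y/\delta_j)+\sigma(-y/\delta_j)]$. This function is smooth, convex and even, and $|y|\le h_j(y)\le\max(|y|,\delta_j)$. Up to the normalizing constant, define
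$$U=\sum_{j\ge1}\sum_\pm\sigma\big(\pm r_js+k_jh_j(y)-r_j^\beta\big).$$

The $j$-th terms vanish unless $r_j^{\beta-m}\le C(1+|x|)$. So the sum is locally finite, and $U$ is smooth and convex with polynomially bounded gradient. For large $|x|$,
$$U\ge\max_j\big(r_j(|s|+|y|)-r_j^\beta\big)\ge c|x|^\alpha .$$

*A valley.* Fix a large $n$. Write $r=r_n$, $k=k_n$, $\delta=\delta_n$ and $s_0=\frac32r^{\beta-1}$. Consider the rectangle $\mathcal R=\{|s-s_0|\le r+1,\ |y|\le1\}$. Since $\beta>2$, on $\mathcal R$ we have $1.4\,r^{\beta-1}\le s\le1.6\,r^{\beta-1}$. The argument of $\sigma$ then satisfies the following bounds:

- for the sign $+$ and $j\le n$, it is at least $r_j(s-r_j^{\beta-1})\ge1$;
- for the sign $+$ and $j>n$, it is at most $r_j^\beta(0.8+r_j^{m-\beta}-1)\le-1$;
- for the sign $-$, it is at most $-r_js\le-1$.

So on $\mathcal R$ we have $U=ws+f(y)+\text{const}$, where $w=\sum_{j\le n}r_j\le2r$ and $f=\sum_{j\le n}k_jh_j$. Thus
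$$\partial_1U=w+f',\qquad\partial_2U=w-f'.$$
Here $|f'|\le2k$ everywhere, and $|f'|\ge k$ for $|y|\ge\delta$.

*The test measure.* Let $\chi$ be smooth and nonincreasing, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Put
$$u=|s-s_0|+(f(y)-f(\delta))_+,\qquad\rho=c_ne^{-u}\chi(u-r)^2 .$$
The function $\rho$ is Lipschitz and supported in $\mathcal R$. Let $\nu_n$ have density $\rho(x)$, except that the density is zero on $\{|y|\le\delta,\ v_1=v_2\}$. Choose $c_n$ so that $\nu_n\in\mathcal P$. The set $\{u\le1,\ |y|>\delta\}$ has area at least $c/k$, so $c_n\le Ck$.

If $v_1=v_2$, then $y$ is constant along the flow. Removing the strip $\{|y|\le\delta\}$ therefore creates no boundary term in the integration by parts. If $v_1\ne v_2$, then $s$ is constant along the flow, so $v\cdot\nabla\rho=0$ inside the strip. The proof of (17) now gives
$$I(\nu_n)\le\int_{|y|\le\delta}\lambda\,d\nu_n+\sum_i\int_{|y|>\delta}\Phi(\partial_i\log\rho;\lambda_i^+,\lambda_i^-)\,d\nu_n .$$

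Since $\gamma$ is bounded, $\lambda\le Ck$ on $\mathcal R$. The first term is therefore at most $Ck\,c_n\delta\le C/k$.

Outside the strip, put $\tau=2|\chi'(u-r)|/\chi(u-r)$ where $\rho>0$. Then
$$-\partial_i\log\rho=(1+\tau)\big(\operatorname{sgn}(s-s_0)\pm f'\big),$$
with the sign $+$ for $i=1$ and $-$ for $i=2$. For large $n$, this has the same sign as $\partial_iU$, and $|\partial_iU|\ge k/2$. By (19), the integrand $\Phi$ is at most $C(r^2/k+k\tau^2)$.

Finally, $\tau^2\rho\le Cc_ne^{-r}$, and $\mathcal R$ has area at most $Cr$. Hence
$$I(\nu_n)\le C\Big(\frac1k+\frac{r^2}{k}+k^2re^{-r}\Big).$$
The right side tends to $0$, because $k=r^m$ with $m>2$. Since $\nu_n\to0$ vaguely, $\kappa=0$. ∎
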